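\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\K}{{\mathsf K}}\newcommand{\N}{{\mathsf N}}\newcommand{\M}{{\mathsf M}}
\newcommand{\R}{{\mathsf R}}\newcommand{\B}{{\mathsf B}}\newcommand{\D}{{\mathsf D}}
\newcommand{\q}{{\mathsf q}}\newcommand{\Fq}{\mathbb{F}_{\q}}\newcommand{\DD}{\mathbb{D}}
\newcommand{\yv}{{\mathbf y}}\newcommand{\pv}{{\mathbf p}}\newcommand{\uv}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}\newcommand{\wv}{{\mathbf w}}\newcommand{\av}{{\mathbf a}}
\newcommand{\ev}{{\mathbf e}}\newcommand{\thv}{{\boldsymbol\theta}}
\newcommand{\Ac}{{\mathcal A}}\newcommand{\Cc}{{\mathcal C}}\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}\newcommand{\Sc}{{\mathcal S}}\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newtheorem{thm}{Theorem}\newtheorem{cor}{Corollary}\newtheorem{lem}{Lemma}
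\theoremstyle{definition}\newtheorem{rem}{Remark}

\begin{document}

\title{Coded Placement Separates Scalar Linear Function Retrieval from File Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cache-aided scalar linear function retrieval, each of $\K$ users has a cache of size $\M$ and requests a linear combination of $\N$ files over $\Fq$. Wan, Sun, Ji, Tuninetti and Caire proved that, under uncoded placement, the optimal worst-case load is the same as for file retrieval. This paper shows that the equality fails under coded placement. Let $\D=\K(\N-1)+1$. We give a scheme, valid over every finite field, that lowers the known load for small caches and attains the cut-set bound $\N(1-\M)$ for $\M\le1/\D$. For $\K>\N\ge2$ (with $\K\ge\N+2$ if $\q=2$), we prove that this threshold is exact whenever at least one of the two phases is linear. File retrieval attains the same bound up to $\M=1/\K$, so function demands cost strictly more. With enough users, the new scheme is exactly optimal under linear delivery and arbitrary placement for $\M\le2/(\D-1)$, and for two files on a range that tends to $[0,7/36]$. The converse does not cover schemes that are nonlinear in both phases.
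\end{abstract}

\begin{IEEEkeywords}
Coded caching; coded cache placement; scalar linear function retrieval; converse bounds.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

In the coded caching model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server with $\N$ files fills the caches of $\K$ users. It later learns which file each user wants and sends one broadcast message. When the caches hold uncoded symbols, the smallest worst-case load is known~\cite{WTP,YMA}. It is attained by the scheme of Yu, Maddah-Ali and Avestimehr (YMA), and it is within a factor $2.00884$ of the unrestricted optimum~\cite{YMA2}.

Wan, Sun, Ji, Tuninetti and Caire~\cite{WSJTC} allowed each user to request a scalar linear function of the files, and asked whether this raises the load. They showed that the YMA load remains achievable, so the answer is negative under uncoded placement. Ma and Tuninetti~\cite{MT21} studied more general encoding coefficients for the same placement and load.

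Uncoded placement is, however, suboptimal for small caches. For file retrieval with $\K\ge\N$, Chen, Fan and Letaief (CFL)~\cite{CFL} attain the cut-set bound $\N(1-\M)$ for all $\M\le1/\K$, and further coded placements appear in~\cite{TC,GV}. Whether such results extend to function retrieval is listed as an open question in~\cite{MT23}.

This paper takes up the question of~\cite{WSJTC} with coded placement. Throughout,
\begin{align}
\D:=\K(\N-1)+1.
\end{align}
The contributions are as follows.
\begin{itemize}
\item {\it A scheme with coded placement.} We give a linear scheme for all $\K$, $\N$ and $\q$. For $\K\ge\N\ge2$ it improves on the load of~\cite{WSJTC} for small caches, by a factor of about $1.3$ at $\M=2$ when $\K\gg\N\gg1$.

\item {\it Function demands raise the load.} Let $\K>\N\ge2$, with $\K\ge\N+2$ if $\q=2$. If the placement or the delivery is linear, then the cut-set bound $\N(1-\M)$ is attainable exactly when $\M\le1/\D$. In particular, the CFL point does not extend to function retrieval. For $\K\ge\N+2$, allowing one extra demand, the sum of all the files, already has this effect.

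\item {\it Exact tradeoff beyond the threshold.} For linear delivery and arbitrary placement we prove a family of lower bounds. With enough users they match the first two segments of the new scheme for every $\N\ge2$, and about $\K/6$ segments for $\N=2$.
\end{itemize}

Two ideas come from earlier work. Lu, Liu, Kang and Li~\cite{LLKL} exchanged the roles of caches and messages in a YMA system to construct a demand-private scheme for file retrieval. Our scheme uses the same exchange and has the same memory-load pairs. What is new is that it serves all linear demands. The iterated intersections in our Lemma~\ref{lem:rank} are adapted from the converse of Prakash and Krishnan for linear regenerating codes~\cite{PK}; see also~\cite{Duursma}, and~\cite{Tian26} for the nonlinear version of that converse.

\subsection{Paper Organization}
Section~\ref{sec:model} states the model and recalls the known bounds. Section~\ref{sec:main} presents the results. Section~\ref{sec:ach} describes the scheme, Sections~\ref{sec:thr} and~\ref{sec:exact} prove the converse bounds, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the Appendices.

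\subsection{Notation Convention}
We write $[a:b]=\{a,\ldots,b\}$, $[n]=[1:n]$ and $[x]^+=\max\{x,0\}$, and we set $\binom ab=0$ unless $0\le b\le a$. Bold letters are column vectors, and $\ev_1,\ldots,\ev_\N$ is the standard basis of $\Fq^\N$. A {\it frame} is a set of $\N+1$ vectors in $\Fq^\N$, any $\N$ of which form a basis. An example is $\{\ev_1,\ldots,\ev_\N,\ev_1+\cdots+\ev_\N\}$. Entropies are in base $\q$. All entropies, and all dimensions written $\dim$, are divided by the file length $\B$.

\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}
We use the model of~\cite{WSJTC}. The files $F_1,\ldots,F_\N$ are the columns of a uniformly distributed matrix $F\in\Fq^{\B\times\N}$.

{\it Placement.} User $k\in[\K]$ stores $Z_k=\phi_k(F)$, which consists of at most $\M\B$ symbols.

{\it Delivery.} User $k$ demands $F\yv_k$ for some $\yv_k\in\Fq^\N$. These vectors form the demand matrix $\DD$. The server broadcasts $X=\psi(\DD,F)$, which consists of at most $\R\B$ symbols.

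{\it Decoding.} For every $\DD$, user $k$ must recover $F\yv_k$ from $(\DD,Z_k,X)$ without error.

{\it Objective.} The placement is {\it linear} if every $\phi_k$ is $\Fq$-linear. The delivery is {\it linear} if $\psi(\DD,\cdot)$ is $\Fq$-linear for every $\DD$. For a given $\M$, we denote by $\R^\star_{\rm lp}$ the infimum of $\R$ over all $\B$ and all schemes with linear placement and arbitrary delivery. Likewise, $\R^\star_{\rm ld}$ refers to linear delivery and arbitrary placement. Finally, $\R^\star_{\rm file}$ is the infimum over all schemes when each user demands a single file.

\subsection{Review of Known Bounds}
Under uncoded placement, the optimal tradeoff for file retrieval~\cite{YMA} and for function retrieval~\cite{WSJTC} is the lower convex envelope of
\begin{align}
(\M,\R)=\left(\frac{\N t}{\K},\ \frac{\binom{\K}{t+1}-\binom{\K-\min\{\K,\N\}}{t+1}}{\binom{\K}{t}}\right),\quad t\in[0:\K].
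\label{eq:yma}
\end{align}
For $\K\ge\N$, every scheme obeys the cut-set bound $\R\ge\N(1-\M)$~\cite{MAN}, and~\cite{CFL} shows that
\begin{align}
\R^\star_{\rm file}=\N(1-\M),\qquad 0\le\M\le1/\K.
\label{eq:cfl}
\end{align}
The CFL scheme is linear and works over any field. Each file is split into $\K$ parts, and user $k$ stores $\sum_nF_{n,k}$. If all files are requested, the server sends every $F_{n,k}$ such that user $k$ does not request $F_n$. For each $n$, it also sends the successive differences of the parts $F_{n,k}$ such that user $k$ does request $F_n$. This makes $\K\N-\N$ parts. If some file is not requested, the server sends the requested files.

\section{Main Results and Discussion}
\label{sec:main}

\begin{thm}[Achievability]
\label{thm:ach}
For all $\K$, $\N$ and $\q$, the lower convex envelope of the points
\begin{align}
(\M_w,\R_w)=\left(\sum_{n=1}^{\N}\frac{\binom wn}{\binom{\D}{n}},\ \N\Big(1-\frac{w}{\D}\Big)\right),\quad w\in[0:\D],
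\label{eq:points}
\end{align}
is achievable with linear placement and linear delivery.
\end{thm}

The point $w=1$ is $(1/\D,\N(1-1/\D))$, so it lies on the cut-set bound. The next theorem shows that this bound cannot be attained at any larger memory size.

\begin{thm}[Threshold]
\label{thm:thr}
Let $\K>\N\ge2$, with $\K\ge\N+2$ if $\q=2$. Every scheme whose placement or whose delivery is linear satisfies
\begin{align}
\R\ge\N(1-\M)+\frac{[\D\M-1]^+}{2\N\D(\D+1)}.
\label{eq:thr}
\end{align}
Hence each of $\R^\star_{\rm lp}$ and $\R^\star_{\rm ld}$ equals $\N(1-\M)$ if and only if $\M\le1/\D$.
\end{thm}

Together with~\eqref{eq:cfl}, this answers the question of~\cite{WSJTC} for such schemes.

\begin{cor}[Separation]
\label{cor:sep}
Under the hypotheses of Theorem~\ref{thm:thr},
\begin{align*}
\min\{\R^\star_{\rm lp},\R^\star_{\rm ld}\}>\R^\star_{\rm file}\qquad\text{for }1/\D<\M\le1/\K.
\end{align*}
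\end{cor}

Under linear delivery the excess over the cut-set bound can be determined exactly.

\begin{thm}[Sharp bounds under linear delivery]
\label{thm:exact}
Let $\N\ge2$, and let $s\ge1$ be an integer such that one of the following holds:
\begin{enumerate}
\item[(a)] $\K\ge2s(\N+1)+1$ and $\q\ge\K-1$;
\item[(b)] $\K\ge(\N+1)(2s+3\N-2)$, with $\q$ arbitrary.
\end{enumerate}
Then every scheme with linear delivery and arbitrary placement satisfies
\begin{align}
\R\ge\N(1-\M)+\frac{\N s(2\D\M-s-1)}{\D(\D+2s-1)}.
\label{eq:exact}
\end{align}
\end{thm}

The line in~\eqref{eq:exact} passes through the two points
\begin{align*}
\left(\frac w\D+\frac{w(w-1)}{\D(\D-1)},\ \R_w\right),\quad w\in\{s,s+1\}.
\end{align*}
The first coordinate consists of the first two terms of $\M_w$, so it equals $\M_w$ if $w\le2$ or $\N=2$. This gives the following.

\begin{cor}[Optimality]
\label{cor:opt}
Let $\N\ge2$. If $\K\ge3\N(\N+1)$, or if $\K\ge2\N+3$ and $\q\ge\K-1$, then
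\begin{align}
\R^\star_{\rm ld}=\N(1-\M)+\frac{2\N[\D\M-1]^+}{\D(\D+1)},\qquad 0\le\M\le\frac{2}{\D-1}.
\end{align}
If $\N=2$ and $s$ satisfies (a) or (b), then on $[0,\M_{s+1}]$ the function $\R^\star_{\rm ld}$ is the piecewise linear interpolation of the points~\eqref{eq:points}. For the largest such $s$, $\M_{s+1}\to7/36$ as $\K\to\infty$.
\end{cor}

\begin{rem}[Comparison with uncoded placement]
For $\K\ge\N\ge2$, the first segment of~\eqref{eq:yma} has slope $-(\N+1)/2$, while that of~\eqref{eq:points} has slope $-\N$. Memory sharing between the two schemes therefore beats~\eqref{eq:yma} for all $0<\M<\N/\K$. If $\K\to\infty$ and then $\N\to\infty$ with $\M$ fixed, the load divided by $\N$ tends to $(1-e^{-\M})/\M$ in~\eqref{eq:yma} and to $1/(1+\M)$ in~\eqref{eq:points}. At $\M=2$ the ratio exceeds $1.29$.
\end{rem}

\begin{rem}[Size of the gap]
Fix $\N\ge3$ and let $\K\to\infty$. At $\M=1/\K$, Theorem~\ref{thm:ach} near $w=\N-1$ and Theorem~\ref{thm:exact} with $s=\N-1$ give
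\begin{align*}
\R^\star_{\rm ld}-\R^\star_{\rm file}=\frac{\N(\N-2)}{(\N-1)\K^2}+O(\K^{-3}).
\end{align*}
The gap in load is small, but the memory range on which the cut-set bound is tight shrinks by a factor of more than $\N-1$.
\end{rem}

\begin{rem}[The condition $\K>\N$ is needed]
For $\K=\N$ the CFL point $(1/\N,\N-1)$ does extend to function retrieval. Let $\theta_1,\ldots,\theta_\N$ be a basis of $\mathbb F_{\q^\N}$ over $\Fq$. View each of the $\N$ parts of a file as a vector over $\mathbb F_{\q^\N}$, and let user $k$ store $\sum_n\theta_nF_{n,k}$.

If $\DD$ has rank $\N$, send part $j$ of $F\yv_k$ for all $j\ne k$. User $j$ then knows $\N$ independent combinations of $F_{1,j},\ldots,F_{\N,j}$, because no nonzero vector of $\Fq^\N$ is orthogonal to $(\theta_1,\ldots,\theta_\N)$. It therefore recovers its missing part. If the rank is smaller, send a basis of the demanded functions.

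Thus, for $\q\ge3$, one additional user moves the threshold from at least $1/\N$ down to $1/\N^2$.
\end{rem}

\begin{rem}[High-level idea of the converse]
Suppose that the load is close to $\N(1-\M)$ and the demands contain a frame. Then the message must leave nearly the same subspace of $\Fq^\B$ unresolved in every file. A cache can now be probed along $\N-1$ independent directions of $\Fq^\N$, and all the probes act on the same space $\Fq^\B$. Each user thus contributes $\N-1$ independent subspaces of dimension about $\M$, and one more is left over. This accounts for the number $\D$. File demands never contain a frame, which is why they escape the bound.
\end{rem}

\section{Achievable Scheme in Theorem~\ref{thm:ach}}
\label{sec:ach}

Let $\mathbb L=\mathbb F_{\q^\N}$, and let the entries of $\thv\in\mathbb L^\N$ be a basis of $\mathbb L$ over $\Fq$. Then $\thv^\top\yv\ne0$ for every nonzero $\yv\in\Fq^\N$. Define
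\begin{align}
\Ec=\{(\vv_1,\ldots,\vv_\K)\in(\mathbb L^\N)^\K:\ \thv^\top\vv_1=\cdots=\thv^\top\vv_\K\}.
\end{align}
This space has dimension $\K\N-(\K-1)=\D$ over $\mathbb L$. Let $\lambda_{k,n}$ be the functional on $\Ec$ that reads coordinate $n$ of $\vv_k$. For fixed $k$ these $\N$ functionals are independent, since $\vv_k$ can take any value.

A user with zero demand needs nothing, so we assume that all demands are nonzero. To $\DD$ we associate the nonzero vector
\begin{align}
\xi=\left(\frac{\yv_1}{\thv^\top\yv_1},\ldots,\frac{\yv_\K}{\thv^\top\yv_\K}\right)\in\Ec,\qquad\text{so that}\quad\lambda_{k,n}(\xi)=\frac{y_{k,n}}{\thv^\top\yv_k}.
\label{eq:xi}
\end{align}

\subsection{Example}
Let $(\K,\N)=(3,2)$ and $w=1$, so $\D=4$. Each file is an element of $\Ec$, that is, four symbols of $\mathbb L$. User $k$ stores the single symbol $Z_k=\lambda_{k,1}(F_1)+\lambda_{k,2}(F_2)$.

The server sends both files modulo the line spanned by $\xi$, which takes six symbols. The users then know that $F_n=G_n+c_n\xi$, with $G_n$ known and $c_n\in\mathbb L$ unknown. By~\eqref{eq:xi}, $Z_k$ reveals $y_{k,1}c_1+y_{k,2}c_2$, and hence $F\yv_k$. The pair $(\M,\R)=(1/4,3/2)$ is achieved, whereas~\eqref{eq:yma} gives $\R=13/8$ at this memory size.

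\subsection{General Description}
Take $\B=\N\binom{\D}{w}$, and identify $\Fq^\B$ with the exterior power $\Lambda^w\Ec$ by an $\Fq$-linear bijection. Let $\iota_{k,n}$ denote contraction with $\lambda_{k,n}$. It satisfies the standard identity
\begin{align}
\iota_{k,n}(\xi\wedge f)+\xi\wedge\iota_{k,n}f=\lambda_{k,n}(\xi)\,f.
\label{eq:car}
\end{align}

{\it Placement.} User $k$ stores $Z_k=\sum_n\iota_{k,n}F_n$, which is zero if $w=0$.

{\it Delivery.} The server broadcasts $\xi\wedge F_n$ for every $n\in[\N]$.

{\it Decoding.} By~\eqref{eq:xi} and~\eqref{eq:car}, user $k$ computes
\begin{align*}
\sum_n\iota_{k,n}(\xi\wedge F_n)+\xi\wedge Z_k=\frac{F\yv_k}{\thv^\top\yv_k}.
\end{align*}

{\it Performance.} The space $\xi\wedge\Lambda^w\Ec$ has dimension $\binom{\D-1}{w}$ over $\mathbb L$. The load is therefore $\N\binom{\D-1}{w}/\binom{\D}{w}=\R_w$.

For the memory, choose a basis of $\Ec$ whose first $\N$ dual functionals are $\lambda_{k,1},\ldots,\lambda_{k,\N}$. Then $Z_k$ lies in the span of the basis wedges indexed by the $(w-1)$-subsets of $[\D]$ that do not contain all of $[\N]$. Sorting these subsets by their least missing element $n$ gives $\sum_{n=1}^\N\binom{\D-n}{w-n}$ of them. Division by $\binom{\D}{w}$ yields $\M_w$. Memory sharing completes the proof of Theorem~\ref{thm:ach}.

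\section{Converse Bound in Theorem~\ref{thm:thr}}
\label{sec:thr}

\subsection{Example}
Let $(\K,\N)=(3,2)$ and $\q\ge3$. Suppose that both phases are linear and $\R=2(1-\M)$.

For three pairwise independent demands, the kernel $\Cc$ of the delivery map has dimension at least $2\M$. Each image $\Cc\yv_k$ has dimension at most $\M$, since on $\Cc$ it is determined by $Z_k$. This forces $\Cc$ to consist of all matrices with both columns in one subspace $\Hc\subseteq\Fq^\B$ of dimension $\M$. On $\Cc$, the cache $Z_k$ is then equivalent to $F\yv_k$.

Let $\Hc_0$ be the subspace obtained for the demands $(\av_1,\av_2,\av_3)=(\ev_1,\ev_2,\ev_1+\ev_2)$. Let $\Hc_k$ be the one obtained when user $k$ alone switches to a fourth direction. Choose $\pv_k\ne0$ with $\pv_k^\top\av_k=0$. The map $\vv\mapsto\phi_k(\vv\pv_k^\top)$ is injective on $\Hc_k$ and vanishes on the other three subspaces. Hence the four subspaces are independent, and $\M\le1/4$. File retrieval reaches $\M=1/3$.

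\subsection{Preliminaries}
Put
\begin{align}
\delta=1-\R/\N,\qquad\sigma=\M-\delta,\qquad\text{so that}\quad\R=\N(1-\M)+\N\sigma.
\label{eq:sigma}
\end{align}
Fix a demand matrix with message $X$, and write $b(\yv)=H(F\yv\mid X)$. The length of $X$ and the decoding condition give
\begin{align}
H(F\mid X)\ge\N\delta,\qquad b(\yv_k)+H(Z_k\mid X,F\yv_k)=H(Z_k\mid X)\le\M.
\label{eq:basic}
\end{align}
Let $\wv_1,\ldots,\wv_\N$ be a basis of demanded vectors, and let $T_j=(F\wv_l)_{l\ne j}$. By~\eqref{eq:basic},
\begin{align}
\M\ge b(\wv_j)\ge H(F\wv_j\mid X,T_j)\ge\N\delta-(\N-1)\M=\M-\N\sigma.
\label{eq:near}
\end{align}
In particular, $\sigma\ge0$. If $\DD$ has rank $\N$, any nonzero $\yv_k$ belongs to such a basis, and so
\begin{align}
H(Z_k\mid X,F\yv_k)\le\M-b(\yv_k)\le\N\sigma.
\label{eq:interf}
\end{align}

Let $\Vc$ be a vector space with $\q^\B$ elements, so that $\dim\Vc=1$. Call a function $\rho$ on the subspaces of $\Vc$ a {\it rank function} if $\rho(0)=0$ and
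\begin{align*}
&0\le\rho(\Ac')-\rho(\Ac)\le\dim\Ac'-\dim\Ac&&\text{for }\Ac\subseteq\Ac',\\
&\rho(\Ac+\Ac')+\rho(\Ac\cap\Ac')\le\rho(\Ac)+\rho(\Ac')&&\text{for all }\Ac,\Ac'.
\end{align*}
The next two lemmas are proved in Appendices~\ref{app:rank} and~\ref{app:family}.

\begin{lem}
\label{lem:rank}
For subspaces $\Ac_1,\ldots,\Ac_\D$ of $\Vc$, rank functions $\rho_1,\ldots,\rho_\D$, and any integer $s\ge1$,
\begin{align}
\sum_{m<i}\rho_i(\Ac_m)\ge s\sum_i\rho_i(\Ac_i)-\binom{s+1}{2}.
\end{align}
\end{lem}

\begin{lem}
\label{lem:family}
Under the hypotheses of Theorem~\ref{thm:thr}, there are demand matrices $\DD_1,\ldots,\DD_\D$, each containing a frame and no zero demand, with the following property. Write $\yv^{(i)}_k$ for the demand of user $k$ in $\DD_i$. For every $m<\D$ there are a user $k_m$ and a vector $\pv_m$ such that
\begin{align}
\pv_m^\top\yv^{(m)}_{k_m}\ne0,\qquad\pv_m^\top\yv^{(i)}_{k_m}=0\quad\text{for all }i>m.
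\label{eq:tri}
\end{align}
\end{lem}

In each of the two cases below, we apply Lemma~\ref{lem:rank} with $s=1$. Every term on its left will be at most $4\N^2\sigma$, and every diagonal term $\rho_i(\Ac_i)$ will be at least $\M-4\N^2\sigma$. It follows that
\begin{align}
\D\M-1\le4\N^2\sigma\left(\binom{\D}{2}+\D\right)=2\N^2\D(\D+1)\sigma.
\label{eq:goal}
\end{align}
With~\eqref{eq:sigma} and $\sigma\ge0$, this is~\eqref{eq:thr}. The last assertion of Theorem~\ref{thm:thr} then follows from Theorem~\ref{thm:ach}.

\subsection{Linear Delivery and Arbitrary Placement}
\label{sub:ld}
Fix $\DD$ and let $\Cc$ be the kernel of $\psi(\DD,\cdot)$. Given $X$, the library is uniform on a coset of $\Cc$. Hence $\dim\Cc\ge\N\delta$ and $b(\yv)=\dim(\Cc\yv)$. Define the {\it core}
\begin{align}
\Hc=\{\vv\in\Fq^\B:\ \vv\pv^\top\in\Cc\text{ for all }\pv\in\Fq^\N\}.
\end{align}
Appendix~\ref{app:core} proves the following bound.

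\begin{lem}
\label{lem:core}
For every frame $\uv_0,\ldots,\uv_\N$,
\begin{align}
\dim\Hc\ge\delta-(\N-1)\sum_{l=0}^{\N}\big(b(\uv_l)-\delta\big).
\end{align}
\end{lem}

For a user $k$, a nonzero vector $\pv$, and a subspace $\Ac\subseteq\Fq^\B$, let
\begin{align}
\rho^{k,\pv}(\Ac)=H(Z_k\mid F\bmod\Ac\pv^\top),\qquad\Ac\pv^\top=\{\vv\pv^\top:\vv\in\Ac\}.
\end{align}
This is a rank function even if $\phi_k$ is nonlinear. Indeed, for any subspace $\Wc$ of matrices,
\begin{align*}
H(Z_k\mid F\bmod\Wc)=H(Z_k)+H(F\bmod\Wc\mid Z_k)-\N+\dim\Wc.
\end{align*}
The second term on the right is nonincreasing in $\Wc$, which bounds the increments. It is also submodular: $F\bmod(\Wc\cap\Wc')$ is equivalent to the pair $(F\bmod\Wc,F\bmod\Wc')$, and $F\bmod(\Wc+\Wc')$ is a function of either member. Finally, the left side is nondecreasing in $\Wc$ and vanishes at $\Wc=0$.

Since $\Hc\pv^\top\subseteq\Cc$, the coset $F\bmod\Hc\pv^\top$ determines $X$. If $\pv^\top\yv_k=0$, it also determines $F\yv_k$. If $\pv^\top\yv_k\ne0$, then together with $Z_k$ it determines $F\yv_k$, and hence $F$. By~\eqref{eq:basic},
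\begin{align}
\rho^{k,\pv}(\Hc)&\le\M-b(\yv_k)&&\text{if }\pv^\top\yv_k=0,\label{eq:off}\\
\rho^{k,\pv}(\Hc)&=\dim\Hc&&\text{if }\pv^\top\yv_k\ne0.\label{eq:on}
\end{align}

Now take the matrices of Lemma~\ref{lem:family}, and let $\Hc_i$ be the core for $\DD_i$. Put $\rho_m=\rho^{k_m,\pv_m}$ for $m<\D$, and $\rho_\D=\dim$. Apply Lemma~\ref{lem:rank} to the pairs $(\Hc_i,\rho_i)$, listed in the order $\D,\D-1,\ldots,1$.

The terms on the left are $\rho_m(\Hc_i)$ with $i>m$. They are at most $\N\sigma$ by~\eqref{eq:tri}, \eqref{eq:off} and~\eqref{eq:interf}. The diagonal terms equal $\dim\Hc_i$ by~\eqref{eq:on}. Lemma~\ref{lem:core}, applied to a demanded frame, bounds them below by $\delta-(\N^2-1)\sigma=\M-\N^2\sigma$. This proves~\eqref{eq:goal}.

\subsection{Linear Placement and Arbitrary Delivery}
Here $\Vc$ is the space of linear functionals on $\Fq^\B$. For a subspace $\Ac\subseteq\Vc$, let $\Ac\vv$ denote the values of its functionals at $\vv$. Let $\Ac_k(\pv)$ be the row space of the linear map $\vv\mapsto\phi_k(\vv\pv^\top)$. This map is also linear in $\pv$.

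Fix a demand matrix that contains a frame $\uv_0,\ldots,\uv_\N$. Define the rank functions
\begin{align}
\rho^{\yv}(\Ac)=H(\Ac F\yv\mid X),\qquad\rho=\rho^{\uv_0}.
\end{align}

{\it Step 1: all demanded functions look alike.} Let $\wv_1,\ldots,\wv_\N$ be a basis of demanded vectors. By~\eqref{eq:near}, $I(F\wv_j;T_j\mid X)\le\N\sigma$. Therefore, for every $\Ac$,
\begin{align}
\rho^{\wv_j}(\Ac)-\N\sigma\le H(\Ac F\wv_j\mid X,T_j)\le\rho^{\wv_j}(\Ac).
\label{eq:alike}
\end{align}
Suppose that replacing $\wv_j$ by a demanded vector $\yv$ gives another basis. Given $T_j$, the variables $\Ac F\wv_j$ and $\Ac F\yv$ determine each other. Applying~\eqref{eq:alike} to both bases gives $|\rho^{\wv_j}(\Ac)-\rho^{\yv}(\Ac)|\le\N\sigma$.

In the basis $\uv_1,\ldots,\uv_\N$, any nonzero $\yv$ can replace some $\uv_j$, and $\uv_0$ can replace every $\uv_j$. Hence $|\rho^{\yv}-\rho|\le2\N\sigma$ for every nonzero demanded $\yv$. With~\eqref{eq:alike}, every basis of demanded vectors satisfies
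\begin{align}
\big|H(\Ac F\wv_j\mid X,T_j)-\rho(\Ac)\big|\le3\N\sigma.
\label{eq:transport}
\end{align}

{\it Step 2: probing a cache.} Extend $\wv_1=\yv_k\ne0$ to a basis of demanded vectors, with dual basis $\wv_1^*,\ldots,\wv_\N^*$. Since $F=\sum_jF\wv_j(\wv_j^*)^\top$ and $\phi_k$ is linear, $Z_k$ is equivalent to $\Ac_k(\wv_j^*)F\wv_j$ once $T_j$ is given.

For $j\ge2$, $T_j$ includes $F\yv_k$, so $H(Z_k\mid X,T_j)\le\N\sigma$ by~\eqref{eq:interf}. For $j=1$, decoding and~\eqref{eq:near} give $H(Z_k\mid X,T_1)\ge\M-\N\sigma$. Put $\Ac'=\sum_{j\ge2}\Ac_k(\wv_j^*)$. By~\eqref{eq:transport} and subadditivity,
\begin{align*}
\rho(\Ac')\le4\N(\N-1)\sigma,\qquad\rho(\Ac_k(\wv_1^*))\ge\M-4\N\sigma.
\end{align*}
If $\pv^\top\yv_k=0$, then $\Ac_k(\pv)\subseteq\Ac'$. Otherwise $\Ac_k(\wv_1^*)\subseteq\Ac_k(\pv)+\Ac'$. Thus
\begin{align}
\rho(\Ac_k(\pv))&\le4\N^2\sigma&&\text{if }\pv^\top\yv_k=0,\label{eq:off2}\\
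\rho(\Ac_k(\pv))&\ge\M-4\N^2\sigma&&\text{if }\pv^\top\yv_k\ne0.\label{eq:on2}
\end{align}
By monotonicity, $\rho(\Vc)\ge\M-4\N^2\sigma$ as well.

{\it Step 3: conclusion.} Let $\rho_i$ be the function $\rho$ for the matrix $\DD_i$ of Lemma~\ref{lem:family}. Put $\Ac_m=\Ac_{k_m}(\pv_m)$ for $m<\D$, and $\Ac_\D=\Vc$. Lemma~\ref{lem:rank}, with~\eqref{eq:tri}, \eqref{eq:off2} and~\eqref{eq:on2}, gives~\eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:thr}.

\section{Converse Bound in Theorem~\ref{thm:exact}}
\label{sec:exact}

We refine Section~\ref{sub:ld}. A large value of $b(\yv)$ weakens Lemma~\ref{lem:core} but strengthens~\eqref{eq:off}. We choose the demands so that the gain covers the loss.

{\it Demands.} Choose base demands $\av_1,\ldots,\av_\K$ as follows.
\begin{itemize}
\item In case (a), let any $\N$ of them be independent. This is possible because $\q+1\ge\K$: use the vectors $(1,\alpha,\ldots,\alpha^{\N-1})^\top$, $\alpha\in\Fq$, and $\ev_\N$.
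\item In case (b), take them from one frame, using each element $r$ or $r+1$ times, where $r=\lfloor\K/(\N+1)\rfloor\ge2s+3\N-2$.
\end{itemize}
For each $k$, complete $\av_k$ to a basis $\av_k,\av_{k,1},\ldots,\av_{k,\N-1}$ using other base demands.

Identify $[\D-1]$ with the pairs $m=(k,j)\in[\K]\times[\N-1]$. In $\DD_m$, user $k_m=k$ demands $\av_{k,j}$ and all other users keep their base demands. Let $\pv_m$ be the vector dual to $\av_{k,j}$ in the basis of user $k$. Let $\DD_\D$ be the base demand matrix. Then $\pv_m^\top\yv^{(i)}_{k_m}=0$ for every $i\ne m$, and $\pv_m^\top\yv^{(m)}_{k_m}=1$.

{\it Averaging.} Define $\Hc_i$ and $\rho_i$ as in Section~\ref{sub:ld}. Let $b_i$ be the function $b$ for $\DD_i$, and put $\epsilon_i(\yv)=b_i(\yv)-\delta$. By~\eqref{eq:off}, $\rho_m(\Hc_i)\le\sigma-\epsilon_i(\yv^{(i)}_{k_m})$ for $m<\D$ and $i\ne m$.

Apply Lemma~\ref{lem:rank} twice, with the index $\D$ first and the other indices once in increasing and once in decreasing order. The average of the two inequalities is
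\begin{align}
\binom{\D}{2}\sigma-\sum_{i=1}^{\D}E_i\ge s\sum_{i=1}^{\D}\dim\Hc_i-\binom{s+1}{2},
\label{eq:avg}
\end{align}
where
\begin{align}
E_i=\omega_i\sum_{m\in[\D-1]\setminus\{i\}}\epsilon_i\big(\yv^{(i)}_{k_m}\big),\qquad\omega_i=\begin{cases}1/2,&i<\D,\\1,&i=\D.\end{cases}
\end{align}
We claim that for every $i$,
\begin{align}
E_i\ge s(\delta-\dim\Hc_i).
\label{eq:claim}
\end{align}
Substituting~\eqref{eq:claim} into~\eqref{eq:avg} gives $\binom{\D}{2}\sigma\ge s\D\delta-\binom{s+1}{2}$. With $\delta=\M-\sigma$ and~\eqref{eq:sigma}, this is~\eqref{eq:exact}.

{\it Proof of the claim.} Fix $i$ and collect equal vectors, so that $E_i=\sum_{\yv}c(\yv)\epsilon_i(\yv)$, where $\yv$ runs over the distinct base demands. We use two facts.
\begin{itemize}
\item The sum of $\epsilon_i$ over any basis is nonnegative, because $H(F\mid X)\ge\N\delta$. By averaging, so is its sum over any frame.
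\item By Lemma~\ref{lem:core}, $\N-1$ times the sum of $\epsilon_i$ over any frame is at least $\delta-\dim\Hc_i$.
\end{itemize}

In case (a), the total weight $W=\sum_{\yv}c(\yv)$ is at least $(\D-2)/2\ge s(\N^2-1)$. Each weight is at most $\N-1\le W/(\N+1)$. Hence $(\N+1)c/W$ has entries in $[0,1]$ that add up to $\N+1$. Such a vector is a convex combination of indicators of $(\N+1)$-subsets, and all these subsets are frames. So $E_i$ equals $W/(\N+1)\ge s(\N-1)$ times an average of frame sums. The two facts give~\eqref{eq:claim}.

In case (b), $c$ is supported on one frame $\uv_0,\ldots,\uv_\N$. For $i<\D$, its entries lie between $(r-1)(\N-1)/2$ and $(r+2)(\N-1)/2$. For $i=\D$, they lie between $r(\N-1)$ and $(r+1)(\N-1)$. Put $x_l=c(\uv_l)-s(\N-1)$. In both situations,
\begin{align*}
\min_lx_l\ge\tfrac32(\N-1)^2,\qquad\max_lx_l-\min_lx_l\le\tfrac32(\N-1).
\end{align*}
Thus $(\N-1)x_l\le\N\min_jx_j$, which implies $\N x_l\le\sum_jx_j$ for every $l$. Consequently,
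\begin{align*}
\sum_lx_l\epsilon_i(\uv_l)=\sum_l\Big(\frac1\N\sum_jx_j-x_l\Big)\sum_{j\ne l}\epsilon_i(\uv_j)\ge0.
\end{align*}
Hence $E_i\ge s(\N-1)\sum_l\epsilon_i(\uv_l)$, and~\eqref{eq:claim} follows. This proves Theorem~\ref{thm:exact}.

\section{Conclusions}
\label{sec:concl}
Under uncoded placement, scalar linear functions are as cheap to deliver as files~\cite{WSJTC}. With coded placement and more users than files, they are strictly more expensive at small memory sizes, as long as one of the two phases is linear. The cut-set bound is then tight exactly up to $\M=1/(\K(\N-1)+1)$, apart from the binary case $\K=\N+1$ discussed in Appendix~\ref{app:family}. With linear delivery and enough users, we also determined the optimal load beyond this point.

We have not proved the separation for schemes that are nonlinear in both phases. Our argument compares subspaces of $\Fq^\B$ across different files, and we do not know how to do this when the subspaces may depend on the realization of the library. The exact tradeoff outside the ranges of Theorem~\ref{thm:thr} and Corollary~\ref{cor:opt} is not determined here either.

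\appendices

\section{Proof of Lemma~\ref{lem:rank}}
\label{app:rank}
Define $\Ac_i^0=\Ac_i$ and, for $r\ge0$,
\begin{align*}
\Sc_i^r=\sum_{m<i}\Ac_m^r,\qquad\Ac_i^{r+1}=\Ac_i^r\cap\Sc_i^r.
\end{align*}
Since $\dim\Ac_i^r-\dim\Ac_i^{r+1}=\dim\Sc_{i+1}^r-\dim\Sc_i^r$, each round lowers $\sum_i\dim\Ac_i^r$ by at most $\dim\Vc=1$. The bound on the increments of $\rho_i$ gives
\begin{align}
\sum_i\rho_i(\Ac_i^r)\ge\sum_i\rho_i(\Ac_i)-r.
\label{eq:a1}
\end{align}
Submodularity gives $\rho_i(\Sc_{m+1}^r)-\rho_i(\Sc_m^r)\le\rho_i(\Ac_m^r)-\rho_i(\Ac_m^{r+1})$. Summing over $m<i$ and using $\Ac_i^{r+1}\subseteq\Sc_i^r$, we obtain
\begin{align}
\rho_i(\Ac_i^{r+1})\le\sum_{m<i}\big(\rho_i(\Ac_m^r)-\rho_i(\Ac_m^{r+1})\big).
\label{eq:a2}
\end{align}
Sum~\eqref{eq:a2} over $i\in[\D]$ and $r\in[0:s-1]$. The right side telescopes to at most $\sum_{m<i}\rho_i(\Ac_m)$. By~\eqref{eq:a1}, the left side is at least $s\sum_i\rho_i(\Ac_i)-\binom{s+1}{2}$.

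\section{Proof of Lemma~\ref{lem:family}}
\label{app:family}
Give each user $k$ a basis $\av_k,\av_{k,1},\ldots,\av_{k,\N-1}$. Identify $[\D-1]$ with the pairs $m=(k,j)$ in lexicographic order. Let $k_m=k$, and let $\pv_m$ be dual to $\av_{k,j}$ in this basis.

In $\DD_{(k,j)}$, let user $k$ demand $\av_{k,j}$ and every user $l<k$ demand $\av_l$. In $\DD_\D$, let every user $l$ demand $\av_l$. Then~\eqref{eq:tri} holds, whatever the users $l>k$ demand in $\DD_{(k,j)}$. It remains to make every matrix contain a frame. Fix a frame $\uv_0,\ldots,\uv_\N$.

{\it Case $\K\ge\N+2$.} Let $\av_k=\uv_{k-1}$ for $k\le\N+1$, and $\av_k=\uv_0$ otherwise. Choose all the bases inside the frame. If $k\le\N+1$, let users $k+1,\ldots,\N+2$ demand $\uv_{k-1},\ldots,\uv_\N$ in $\DD_{(k,j)}$. In every other matrix, the first $\N+1$ users already demand the whole frame. Set all unspecified demands to $\uv_0$. This construction uses only the frame, for example the $\N$ files and their sum.

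{\it Case $\K=\N+1$ and $\q\ge3$.} Scale the frame so that it sums to zero, and let $\av_k=\uv_{k-1}$. Pick $\gamma\in\Fq\setminus\{0,1\}$. As the vectors $\av_{k,j}$, take $\av_k+\gamma\av_l$ for $\N-1$ indices $l\ne k$. Together with $\av_k$ they form a basis. In $\DD_{(k,j)}$, let every user $l\ne k$ demand $\av_l$. Each coordinate of $\av_{k,j}$ in the basis $(\av_l)_{l\ne k}$ is $-1$ or $\gamma-1$, and is thus nonzero. So the demands form a frame. This proves the lemma.

{\it The excluded case $\q=2$, $\K=\N+1$.} Here we use only the users $k\le\N$ as the users $k_m$. Let $\av_k=\ev_k$, and let the $\av_{k,j}$ be the vectors $\ev_k+\ev_l$, $l\ne k$. The other users $l\le\N$ demand $\ev_l$, and user $\N+1$ demands the sum of the first $\N$ demands. This gives $\N(\N-1)+1$ matrices with the properties in the lemma. Therefore~\eqref{eq:thr} holds with $\D$ replaced by $\N(\N-1)+1$, which exceeds $\K$ when $\N\ge3$. The strict inequality of Corollary~\ref{cor:sep} at $\M=1/\K$ thus holds for all $\K>\N\ge2$ and all $\q$, except possibly $(\K,\N,\q)=(3,2,2)$.

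\section{Proof of Lemma~\ref{lem:core}}
\label{app:core}
Let $\uv_1^*,\ldots,\uv_\N^*$ be the basis dual to $\uv_1,\ldots,\uv_\N$. For $j\in[\N]$, the matrices $G\in\Cc$ with $G\uv_l=0$ for all $l\in[\N]\setminus\{j\}$ form a space $\Vc_j(\uv_j^*)^\top$, for some subspace $\Vc_j\subseteq\Fq^\B$. It satisfies
\begin{align*}
\dim\Vc_j\ge\N\delta-\sum_{l\in[\N]\setminus\{j\}}b(\uv_l).
\end{align*}
Since the vectors form a frame, $(\uv_j^*)^\top\uv_0\ne0$. Hence every $\Vc_j$ lies in $\Cc\uv_0$, which has dimension $b(\uv_0)$. Moreover, $\Hc=\bigcap_j\Vc_j$. Therefore
\begin{align*}
\dim\Hc\ge\sum_{j=1}^\N\dim\Vc_j-(\N-1)b(\uv_0)\ge\N^2\delta-(\N-1)\sum_{l=0}^\N b(\uv_l).
\end{align*}
This is the stated bound, because $\N^2-(\N-1)(\N+1)=1$.

\end{document}
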